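# Multi-level aggregation with Poisson arrivals: a short proof, with ratio 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mari, Pawłowski, Ren and Sankowski proved that multi-level aggregation with linear delays and Poisson arrivals admits a deterministic online algorithm with a constant ratio of expectations, namely 210. We give a short, self-contained proof with constant 4. It consists of one application of the Cauchy–Schwarz inequality and one rounding to powers of two. It does not use the tree structure, so it also covers the more general model of Lu, Ren and Liu.

## 1. Introduction

### The problem

We are given a finite rooted tree with edge weights $w_e>0$. During $[0,\tau]$, requests arrive at the vertices as independent Poisson processes with known rates $\lambda_v$.

A *schedule* partitions the requests into *batches* and serves each batch no earlier than its last arrival. A batch *buys* every edge on the paths from its requests to the root, paying $w_e$ once for each such edge $e$. Each request also pays its *delay*, the time from its arrival to its service.

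Let $\mathrm{OPT}_\tau$ be the least total cost of a schedule that knows all arrivals in advance. Let $\mathrm{ALG}_\tau$ be the total cost of an online algorithm, including any cost incurred after time $\tau$. The algorithm has *ratio of expectations* at most $c$ if, on every instance,

$$\limsup_{\tau\to\infty}\frac{\mathbb E[\mathrm{ALG}_\tau]}{\mathbb E[\mathrm{OPT}_\tau]}\le c .$$

### Previous results

The problem was formalized by Bienkowski et al. [3]. For adversarial arrivals, the known competitive ratios grow with the depth $h$ of the tree: $O(h^2)$ by Azar and Touitou [2], and $2h$ by Ahmadian et al. [1]. For Poisson arrivals we know of two proofs of a constant ratio.

* **Mari, Pawłowski, Ren and Sankowski** [5, Theorem 1.1] gave the first, with ratio 210. They analyse "light" trees using distance classes and "heavy" trees using a clustering process. They reduce general trees to these cases through a balanced partition and an augmented tree.

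* **Lu, Ren and Liu** [4] obtain the best known ratio: below 2.111, or below 2.113 with polynomial-time preprocessing. They allow each request type to need an arbitrary set of resources in place of a root path. They also prove a lower bound of about 1.409 for all online algorithms. Their upper bound uses a linear program, indexed by resources and time scales, that splits all costs among one-resource subproblems. Poisson thinning reduces each subproblem to a single-edge instance, whose offline cost is then bounded. The dual program supplies service periods, which are rounded. Their final constant also uses numerical certificates.

### What is new

We give a new proof of the main theorem of [5], in the following form.

> **Theorem.** There is a deterministic online algorithm, which does not need to know $\tau$, such that for every instance and every $\tau>0$,
> $$\mathbb E[\mathrm{ALG}_\tau]\le 4\,(1+P/\tau)\,\mathbb E[\mathrm{OPT}_\tau],$$
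> where $P$ depends only on the weighted tree and the rates. In particular, its ratio of expectations is at most 4.

The new idea is to **imitate the mean delays of the offline optimum**. If the optimum makes requests at $v$ wait $d_v$ on average, serve $v$ with a period of about $4d_v$. The delay costs are then comparable by construction. One inequality (Lemma 1) shows that every edge is then bought at most four times as often as in the optimum. To make the algorithm explicit, we replace the optimum's statistics by the cheapest numbers satisfying that inequality.

The comparison is made one vertex and one edge at a time. It needs neither the light/heavy distinction and tree decompositions of [5], nor the cost splitting, thinning and LP duality of [4]. Our constant improves on [5] but not on [4]; the contribution is the simpler proof.

The type of algorithm is not new. Rounding a convex relaxation to power-of-two periods is classical in inventory theory [6, 7]. Such periods appear in [5], and the timetables of Step 3 are the policies used in [4], with the periods chosen differently.

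Section 2 is the entire proof and uses no cited result. Section 3 contains optional complements, including polynomial-time preprocessing.

## 2. The proof

Requests at the root can be served at once for free, so we ignore them. Let $V$ be the set of non-root vertices of positive rate. For an edge $e$, let $V_e\subseteq V$ be the set of those whose root path contains $e$. Discard edges with $V_e=\emptyset$, and assume $V\ne\emptyset$, since otherwise all costs are zero.

The only property of the tree that we use is that *a batch buys $e$ exactly when it contains a request from $V_e$.* We write $z^+=\max(z,0)$. A power of two means $2^j$ with $j\in\mathbb Z$.

### Step 1. Few batches force long delays

**Lemma 1.** *Let requests arrive in $[0,\tau]$ as a Poisson process of rate $\mu>0$. Serve them by any schedule, which may depend on the future and on other randomness. If the expected number of batches is at most $\tau/y$ and the expected total delay is $D\tau$, then*

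$$\mu y\le 2+4D .$$

*Proof.* Extend the process to negative times; the extra points are not requests. The *gap* of a point is the interval between the preceding point and it.

Read backwards from time $\tau$, the process is again Poisson. So, numbering the points backwards, the length $g_i$ of the gap of point $i$ is exponential with rate $\mu$ and independent of the position of point $i$. The expected number of requests is $\mu\tau$. Hence, with $i$ ranging over the requests,

$$\mathbb E\sum_i g_i=\tau,\qquad \mathbb E\,\#\{i: g_i>s\}=\mu\tau e^{-\mu s}\quad(s\ge0). \tag{1}$$

For a batch $B$, let $m_B(s)=\#\{i\in B: g_i>s\}$. Each request of $B$ waits through the gaps of all later-arriving requests of $B$, and these gaps do not overlap. So every unordered pair of distinct requests $i,j\in B$ contributes at least $\min(g_i,g_j)$ to the total delay of $B$. Therefore

$$\int_0^\infty m_B(s)^2\,ds=\sum_{i\in B}\sum_{j\in B}\min(g_i,g_j)\le\sum_{i\in B}g_i+2\,\mathrm{delay}(B). \tag{2}$$

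By (1) and the Cauchy–Schwarz inequality,

$$(\mu\tau e^{-\mu s})^2=\Big(\mathbb E\sum_B m_B(s)\Big)^2\le \Big(\mathbb E\sum_B 1\Big)\Big(\mathbb E\sum_B m_B(s)^2\Big)\le\frac{\tau}{y}\;\mathbb E\sum_B m_B(s)^2 .$$

Integrate over $s\ge 0$, and apply (2) and then (1). This gives $\mu\tau^2/2\le(\tau/y)(\tau+2D\tau)$, which is the claim. ∎

### Step 2. A lower bound on the optimum

Think of $d_v\ge0$ as the mean delay at $v$, and of $y_e>0$ as the mean time between purchases of $e$. Define

$$L=\min\ \Big(\sum_v\lambda_vd_v+\sum_e\frac{w_e}{y_e}\Big) \tag{3}$$

subject to

$$\sum_{v\in V_e}\lambda_v\,(y_e-4d_v)^+\le2\qquad\text{for every edge } e. \tag{4}$$

This program does not involve $\tau$. It is feasible: take $d=0$ and $y_e=2/\sum_v\lambda_v$. The minimum is attained by compactness, since a bound on the objective bounds each $d_v$ from above and each $y_e$ away from zero, and (4) then bounds each $y_e$ from above. In particular, $L>0$.

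**Lemma 2.** *For every $\tau>0$, we have $\mathbb E[\mathrm{OPT}_\tau]\ge L\tau$.*

*Proof.* Take an optimal schedule for each input, breaking ties by a fixed rule. Define $d_v$ and $y_e$ so that

* $\lambda_vd_v\tau$ is the expected total delay of the requests at $v$;
* $\tau/y_e$ is the expected number of batches that buy $e$.

Then $\mathbb E[\mathrm{OPT}_\tau]$ is $\tau$ times the objective in (3), so it suffices to check (4).

Fix $e$ and let $U=\{v\in V_e: y_e>4d_v\}$. If $U$ is empty, (4) is trivial. Otherwise, the requests at $U$ form a Poisson process of rate $\mu=\sum_{v\in U}\lambda_v$. Restrict the schedule to these requests. Every batch containing one of them buys $e$, so at most $\tau/y_e$ nonempty batches remain in expectation. Lemma 1, with $D=\sum_{v\in U}\lambda_vd_v$, gives $\sum_{v\in U}\lambda_v(y_e-4d_v)\le2$. This is (4). ∎

### Step 3. The cost of a timetable

A *timetable* assigns a period $p_v\ge0$ to each vertex. A request arriving at $v$ at time $t$ is served at the first multiple of $p_v$ that is at least $t$, or immediately if $p_v=0$. Requests with the same service time form one batch, and only the edges they need are bought. This is a deterministic online algorithm.

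In the next lemma, the numbers $q_e$ are used only for the analysis.

**Lemma 3.** *Let $p_v\ge0$ and $q_e>0$ be numbers such that the ratio of any two nonzero ones is a power of two. Let $P$ be the largest of them. Then the timetable with periods $p_v$ satisfies $\mathbb E[\mathrm{ALG}_\tau]\le(\tau+P)\,\Phi$, where*

$$\Phi=\sum_v\lambda_v\frac{p_v}{2}+\sum_e w_e\bigg(\frac1{q_e}+\sum_{v\in V_e}\lambda_v\Big(1-\frac{p_v}{q_e}\Big)^{+}\bigg).$$

*Proof.* Adding requests never lowers the cost of a timetable. So it suffices to prove the bound $\tau\Phi$ when $\tau$ is a multiple of $P$. Almost surely, all services then lie in $(0,\tau]$.

A request at $v$ waits $p_v/2$ on average. This gives the first sum.

An edge $e$ is bought at most $\tau/q_e$ times at multiples of $q_e$. Every other purchase of $e$ can be charged to a distinct request from $V_e$ that is served at a non-multiple of $q_e$. We count such requests at a vertex $v\in V_e$.

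* If $p_v\ge q_e$, there are none, because $q_e$ divides $p_v$.
* If $p_v<q_e$, a request arriving less than $p_v$ before a multiple of $q_e$ is served at that multiple. The remaining requests number $\lambda_v\tau(1-p_v/q_e)$ in expectation.

This gives the second sum. ∎

### Step 4. The algorithm

> Take an optimal solution $(d,y)$ of (3)–(4). Let $p_v$ be $4d_v$ rounded up to a power of two, with $p_v=0$ if $d_v=0$. Run the timetable with these periods.

*Proof of the Theorem.* Let $q_e$ be $y_e$ rounded down to a power of two. Then $4d_v\le p_v\le 8d_v$ and $y_e/2\le q_e\le y_e$. Consequently

$$\frac{p_v}2\le4d_v,\qquad \frac1{q_e}\le\frac2{y_e},$$

and, by (4),

$$\sum_{v\in V_e}\lambda_v\Big(1-\frac{p_v}{q_e}\Big)^{+}\le\sum_{v\in V_e}\lambda_v\Big(1-\frac{4d_v}{y_e}\Big)^{+}\le\frac2{y_e}. \tag{5}$$

Thus $\Phi\le4L$, term by term. Lemmas 3 and 2 now give

$$\mathbb E[\mathrm{ALG}_\tau]\le4L(\tau+P)\le4\,(1+P/\tau)\,\mathbb E[\mathrm{OPT}_\tau].\qquad\blacksquare$$

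## 3. Complements

Nothing in this section is needed for the Theorem.

### 3.1. Arbitrary resource sets

Section 2 assumes nothing about how the sets $V_e$ intersect. The Theorem therefore holds in the prescribed-resource model of [4], with the same proof. Read $v$ as a request type, $e$ as a resource, and $V_e$ as the set of types that need $e$.

### 3.2. Light and heavy instances

For a single edge of weight $w$ and rate $\lambda$, constraint (4) reads $y\le4d+2/\lambda$. The optimal solution has

$$4d=2\big(\sqrt{w/\lambda}-1/\lambda\big)^+ .$$

So the algorithm serves immediately when $w\lambda\le1$, and periodically when $w\lambda>1$. This is exactly the light/heavy threshold of [5]. Here it comes out of the program and plays no part in the proof.

### 3.3. Polynomial time, with the same constant

For rational weights and rates, periods achieving ratio 4 can be found by solving one linear program.

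The feasible point in Step 2 has value $L_0=\frac12(\sum_v\lambda_v)(\sum_ew_e)$. An optimal solution of (3)–(4) therefore has $w_e/y_e\le L_0$ and $\lambda_vd_v\le L_0$. Together with (4), this places each $y_e$ in $[a,b]$, where

$$a=\frac{\min_e w_e}{L_0},\qquad b=\frac{4L_0+2}{\min_v\lambda_v}.$$

Now minimize $\sum_v\lambda_vd_v+\sum_ew_ex_e$ subject to (4), $d_v\ge0$, $a\le y_e\le b$, and

$$x_e\ge\frac1q-\frac{y_e}{4q^2}\qquad\text{for every } e \text{ and every power of two } q\in[a/2,b]. \tag{6}$$

With one auxiliary variable for each positive part in (4), this is a linear program of polynomial size. Its value is at most $L$: for $x_e=1/y_e$, constraint (6) just says $(y_e-2q)^2\ge0$.

Round an optimal solution as in Step 4. We still have $p_v/2\le4d_v$ and (5). So the coefficient of $w_e$ in $\Phi$ is at most

$$\frac1{q_e}+\frac2{y_e}\le\frac4{q_e}-\frac{y_e}{q_e^2}\le4x_e .$$

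The first inequality is equivalent to $(y_e-q_e)(y_e-2q_e)\le0$, and the second is (6). Hence $\Phi\le4L$ again.

### 3.4. Better rounding gives ratio below 2.76

We use the standard device of shifting the base period [7, 8], which is also used in [4]. Let $\theta$ be uniform in $[0,1)$. For $z>0$, let $\hat z$ be the unique number of the form $2^{\theta+j}$, $j\in\mathbb Z$, in $[z/\sqrt2,\sqrt2z)$. Put $\hat0=0$.

This rounding is monotone, and $\log_2(\hat z/z)$ is uniform in $[-\frac12,\frac12)$ for $z>0$. Hence

$$\mathbb E_\theta[\hat z]=\kappa z,\qquad \mathbb E_\theta[1/\hat z]=\kappa/z,\qquad\text{where }\kappa=\frac{1}{\sqrt2\,\ln2}<1.021 .$$

Moreover, for $z\ge0$ and $u>0$,

$$\mathbb E_\theta\big[(1-\hat z/\hat u)^+\big]\le(1-z/u)^+ .$$

This is immediate if $z=0$ or $z\ge u$. Otherwise $\hat z\le\hat u$, and Jensen's inequality gives $\mathbb E_\theta[\hat z/\hat u]\ge\exp\mathbb E_\theta[\ln(\hat z/\hat u)]=z/u$.

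Take an optimal solution of (3)–(4). Let $p_v$ and $q_e$ be the roundings of $5.4\,d_v$ and $1.35\,y_e$. Since $5.4/1.35=4$, these estimates and (4) give

$$\mathbb E_\theta[\Phi]\le2.7\,\kappa\sum_v\lambda_vd_v+\Big(\frac{\kappa}{1.35}+2\Big)\sum_e\frac{w_e}{y_e}<2.76\,L .$$

Some fixed $\theta$ does at least as well as the average. By Lemmas 2 and 3, its timetable is a deterministic algorithm with ratio of expectations below 2.76.
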